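\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Deb}{\boldsymbol{\Delta}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On the Exact Optimality of the Shiryaev-Roberts Procedure:\\
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent observations switch from one known distribution to another at an
unknown time. Pollak and Tartakovsky showed that, under a lower bound on the
average run length to false alarm, the Shiryaev-Roberts procedure minimizes the
sum of the expected detection delays over all changepoints. We give a short
proof that uses no Bayes rules, no optimal stopping theory and no Lagrange
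multiplier. We cap the detection statistic at its threshold and split one finite
sum in two ways. The resulting pair of inequalities also yields optimality when
the procedure is restarted after every false alarm.
\end{abstract}

\section{Introduction}\label{s:Intro}

In sequential changepoint detection, one watches a stream of data whose
distribution may shift, and must decide after each observation whether to raise
an alarm. A procedure is judged by how long it runs when nothing has happened,
its average run length to false alarm (ARL2FA), and by how long it takes to react
when something has, its average delay to detection (AD2D). The usual approach is
to prescribe the first quantity and make some summary of the second as small as
possible.

Throughout, $X_1,X_2,\dots$ are independent, with a known density $f_0$ before
time $\nu$ and a known density $f_1$ from time $\nu$ onward. We write $\Pb_k$ and
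$\Eb_k$ for the case $\nu=k$, with $k=\infty$ standing for no change. A detection
procedure is a stopping time $N\in\{1,2,\dots,\infty\}$ of the filtration
$\Fc_n=\sigma(X_1,\dots,X_n)$. The procedures that meet a prescribed ARL2FA level
$B<\infty$ form the class
\[
\Deb_B=\{N:\ \Eb_\infty N\ge B\}.
\]

Which member of $\Deb_B$ is best depends on how the delays are summarized. For
the worst-case criterion of \citet{Lorden71} it is the Cusum procedure, as shown
by \citet{Moustakides86}. For the largest conditional delay, \citet{Pollak85}
showed that a randomized version of the procedure of \citet{Shiryaev63} and
\citet{Roberts66} is optimal as $B\to\infty$; see \citet{Tajer26} for finite $B$.
Our subject is the integral AD2D,
\[
I(N)=\sum_{k=1}^\infty \Eb_k(N-k)^+ ,
\]
which \citet{PT09} proved to be exactly minimized by the Shiryaev-Roberts
procedure.

Their proof starts from Shiryaev's Bayes rule for a geometric prior, and relies on
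Theorem~1 of \citet{Pollak85} to exhibit the given Shiryaev-Roberts procedure as a
limit of such rules. \citet{PolT10} treat a head start in the same way. A second
route changes measure and arrives at an optimal stopping problem for the detection
statistic; see \citet{FS06} for Brownian motion and \citet{SZ09} for discrete
time. To finish by this route, one has to solve an undiscounted infinite-horizon
problem with a Lagrange multiplier, show that its stopping region is a half-line,
and match the multiplier to the given threshold. General results on threshold
rules in problems with running costs are given by \citet{CS20}.

Here we keep the change of measure and dispense with all the steps that follow it.
In Section~\ref{s:Integral} we compare an arbitrary procedure directly with the
Shiryaev-Roberts procedure, using only the monotonicity of its recursion and the
fact that iid observations start afresh after a stopping time. No assumption is
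made on $f_0$ and $f_1$. In Section~\ref{s:Repeated} we deduce the second theorem
of Pollak and Tartakovsky, on a distant change preceded by many false alarms, and
identify a degenerate case in which its statement has to be amended.

The optimality theorems are thus known, and the contribution is the argument,
which we have not found in the literature. Two of its ingredients have familiar
sources. Running a monotone chain from its lowest and highest states until the
copies meet is a standard coupling \citep{Lindvall92,PW96}. Sending the statistic
back to its threshold was suggested by the restart description of the Gittins
index \citep{KV87}.

\section{The integral AD2D}\label{s:Integral}

Put $\Lambda_n=f_1(X_n)/f_0(X_n)$. The Shiryaev-Roberts statistic is
\[
R_n=\sum_{k=1}^n\Lambda_k\cdots\Lambda_n=(1+R_{n-1})\Lambda_n,\qquad R_0=0,
\]
and the procedure with threshold $A>0$ is
\begin{equation}\label{SR}
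T=\min\{n\ge1:\ R_n\ge A\}.
\end{equation}
If $f_0(X_n)=0$, we take $\Lambda_n=R_n=\infty$, so that $T\le n$.

It may help to see the idea first. The integral AD2D is the $\Pb_\infty$-expected
sum of $R_n$ up to the alarm. Capping the statistic at $A$ leaves this sum
unchanged for $T$ and can only reduce it for a competitor. The capped statistic
forgets its past, so it accumulates at a fixed rate in the long run. The sum up to
an alarm should therefore equal that rate times the ARL2FA, less a credit for the
high values that would have followed the alarm. The credit is greatest when one
stops at the cap, which $T$ always does. The proof below makes this precise by
looking $m$ steps past the alarm.

\begin{theorem}[\citealp{PT09}]\label{Th1}
Let the threshold $A$ in \eqref{SR} be such that $\Eb_\infty T=B$. Then
\[
\sum_{k=1}^\infty\Eb_k(T-k)^+\le\sum_{k=1}^\infty\Eb_k(N-k)^+
\qquad\text{for every }N\in\Deb_B .
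\]
\end{theorem}

\begin{proof}
For any stopping time $N$ and $1\le k\le n$,
\[
\Pb_k(N>n)\ \ge\ \Pb_k(N>n,\ \Lambda_k,\dots,\Lambda_n<\infty)
=\Eb_\infty(\Lambda_k\cdots\Lambda_n;\,N>n),
\]
with equality for $N=T$. Since $\Eb_k(N-k)^+=\sum_{n\ge k}\Pb_k(N>n)$, summing over
$k$ and $n$ gives
\begin{equation}\label{measure}
I(N)\ge\Eb_\infty\sum_{n=0}^{N-1}R_n,\qquad\text{with equality for }N=T .
\end{equation}
From now on we work under $\Pb_\infty$.

Define two capped statistics by
\[
Y_n=\min\{A,(1+Y_{n-1})\Lambda_n\},\qquad
Z_n=\min\{A,(1+Z_{n-1})\Lambda_n\},\qquad Y_0=0,\quad Z_0=A,
\]
and put $b_j=\Eb_\infty Y_j$ and $a_j=\Eb_\infty Z_j$. The recursion is
nondecreasing in the previous value, so $Y_n\le R_n$ and $Y_n\le Z_n\le A$. Also,
$Y_n=R_n$ for $n<T$, and $Y_T=A$. Hence \eqref{measure} holds with $Y_n$ in place
of $R_n$. Moreover, $Y$ and $Z$ agree from time $T$ onward, so
\begin{equation}\label{meet}
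0\le a_j-b_j\le A\,\Pb_\infty(T>j)\longrightarrow0\qquad(j\to\infty).
\end{equation}
After a finite stopping time $\tau$, the sequence $Y$ follows the same recursion
with fresh iid likelihood ratios, from a starting value between $0$ and $A$.
Therefore
\begin{equation}\label{between}
b_j\le\Eb_\infty(Y_{\tau+j}\mid\Fc_\tau)\le a_j,
\qquad\text{with equality on the right for }\tau=T .
\end{equation}

Now let $N$ be any stopping time with $\Eb_\infty N<\infty$, and fix $m\ge1$.
Splitting the sum $Y_0+\dots+Y_{N+m-1}$ once after $N$ terms and once after $m$
terms, we get
\begin{equation}\label{split}
\sum_{n=0}^{N-1}Y_n=\sum_{n=0}^{N-1}Y_{n+m}-\sum_{j=0}^{m-1}(Y_{N+j}-Y_j).
\end{equation}
The first sum on the right has expectation $\sum_{n\ge0}\Eb_\infty(Y_{n+m};N>n)$.
By \eqref{between} with $\tau=n$, this lies between $b_m\Eb_\infty N$ and
$a_m\Eb_\infty N$. By \eqref{between} with $\tau=N$, the second sum has
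expectation at most $C_m=\sum_{j=0}^{m-1}(a_j-b_j)$, and exactly $C_m$ if $N=T$.
Thus
\begin{equation}\label{bounds}
I(N)\ge b_m\Eb_\infty N-C_m,\qquad I(T)\le a_mB-C_m .
\end{equation}
If $\Eb_\infty N\ge B$, subtraction gives $I(N)-I(T)\ge-(a_m-b_m)B$, and the
right side tends to $0$ as $m\to\infty$ by \eqref{meet}.

Finally, if $\Eb_\infty N=\infty$, then $N\wedge t\in\Deb_B$ for a large integer
$t$, and $I(N)\ge I(N\wedge t)\ge I(T)$.
\end{proof}

The bounds \eqref{bounds} also settle the normalized form of the problem, and they
do so at once under the inequality constraint.

\begin{corollary}\label{Cor1}
Let $\Eb_\infty T=B$. Among stopping times with $B\le\Eb_\infty N<\infty$, the
procedure $T$ minimizes the weighted average of conditional delays
\begin{equation}\label{weighted}
\sum_{k=1}^\infty\frac{\Pb_\infty(N\ge k)}{\Eb_\infty N}\,\Eb_k(N-k\mid N\ge k),
\end{equation}
in which terms of weight zero are omitted.
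\end{corollary}

\begin{proof}
Since $\{N\ge k\}\in\Fc_{k-1}$, we have $\Pb_\infty(N\ge k)=\Pb_k(N\ge k)$, and
\eqref{weighted} equals $I(N)/\Eb_\infty N$. The first bound in \eqref{bounds}
shows that this is at least $b_m-C_m/\Eb_\infty N$. By $C_m\ge0$ and the second
bound,
\begin{equation}\label{ratio}
b_m-\frac{C_m}{\Eb_\infty N}\ \ge\ b_m-\frac{C_m}{B}\ \ge\ \frac{I(T)}{B}-(a_m-b_m).
\end{equation}
Let $m\to\infty$.
\end{proof}

\begin{remark}
The multiplier sought in the optimal stopping approach can be read off
afterwards. By \eqref{between} with $\tau=1$, the $b_m$ increase to a limit
$\lambda$. By \eqref{meet}, $a_m\to\lambda$ and the $C_m$ increase to a limit
$C\le AB$. Then \eqref{bounds} says that $I(N)-\lambda\Eb_\infty N\ge-C$ for every
$N$ with finite ARL2FA, with equality for $T$. So the multiplier belonging to the
threshold $A$ is the long-run mean of the statistic capped at $A$.
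\end{remark}

\begin{remark}
As in \citet{PT09}, the existence of a threshold with $\Eb_\infty T=B$ is part of
the hypothesis. When $\Lambda_1$ has atoms, one may wish to randomize on the event
$R_n=A$. The proof covers this, as well as randomized competitors: enlarge $\Fc_n$
by independent randomization, and note that we used only $R_n\le A$ for $n<T$ and
$R_T\ge A$.
\end{remark}

\section{Repeated application before a distant change}\label{s:Repeated}

Suppose now that surveillance does not end with an alarm, and that the procedure
$N$ is started anew on the subsequent observations. Let $W_0=0$, let
$W_1,W_2,\dots$ be the successive alarm times, and let
$K_\nu=\min\{j:W_j\ge\nu\}$. The expected delay in detecting a change at $\nu$ is
\[
d_\nu(N)=\Eb_\nu(W_{K_\nu}-\nu).
\]
The behavior of this quantity for large $\nu$ was studied by \citet{Shiryaev63}
for Brownian motion and by \citet{PT09} in the present setting.

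Put $u_i=\Pb_\infty(W_j=i\text{ for some }j\ge0)$. We need two facts from renewal
theory. First,
\begin{equation}\label{renewal}
\frac1n\sum_{i=0}^{n-1}u_i\longrightarrow\frac1{\Eb_\infty N},
\end{equation}
where $1/\infty=0$; this follows from the strong law of large numbers and bounded
convergence. Second, $u_i\to1/\Eb_\infty N$ if $\Eb_\infty N<\infty$ and $N$ is
aperiodic, that is, the integers $n$ with $\Pb_\infty(N=n)>0$ have greatest common
divisor $1$ \citep[Chapter~XIII]{Feller68}.

\begin{theorem}\label{Th2}
Let the threshold $A$ in \eqref{SR} be such that $\Eb_\infty T=B$.

(i) The averages $n^{-1}\sum_{\nu=1}^nd_\nu(T)$ converge to $I(T)/B$. The sequence
$d_\nu(T)$ itself converges to $I(T)/B$, unless $T$ is $\Pb_\infty$-almost surely
equal to a constant greater than $1$.

(ii) For every $N\in\Deb_B$,
\[
\liminf_{n\to\infty}\frac1n\sum_{\nu=1}^nd_\nu(N)\ge\frac{I(T)}{B}.
\]
In particular, $\lim_{\nu\to\infty}d_\nu(T)\le\lim_{\nu\to\infty}d_\nu(N)$ whenever
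the two limits exist.
\end{theorem}

\begin{proof}
For $1\le k\le\nu$, a run begins just after time $\nu-k$ with
$\Pb_\nu$-probability $u_{\nu-k}$. Given that it does, its length $N'$ has the
$\Pb_k$-distribution of $N$. The quantity $(N'-k)^+$ is the detection delay if this
run reaches time $\nu$, and is zero if it does not. Hence
\begin{equation}\label{conv}
d_\nu(N)=\sum_{k=1}^\nu u_{\nu-k}\,\Eb_k(N-k)^+ .
\end{equation}

Proof of (i). We have $0\le u_i\le1$, and $I(T)<\infty$ by \eqref{bounds}.
Dominated convergence in \eqref{conv} therefore gives the limit of the averages,
and also the limit of $d_\nu(T)$ when $T$ is aperiodic.

It remains to show that $T$ is aperiodic if it is not constant under
$\Pb_\infty$. Let $n$ be the least integer with $p=\Pb_\infty(T=n)>0$, so that
$p<1$. Let $G_j$ be the event that the Shiryaev-Roberts statistic computed from
$X_{j+1},\dots,X_{j+n}$ alone is at least $A$. Up to null sets, $G_0=\{T=n\}$ and
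$G_1\setminus G_0\subset\{T=n+1\}$. If $\Pb_\infty(T=n+1)$ were zero, stationarity
would give $G_0\supset G_1\supset\dots\supset G_n$ almost surely. But $G_0$ and
$G_n$ are independent, so $\Pb_\infty(G_n\setminus G_0)=p(1-p)>0$. Thus $T$ takes
both values $n$ and $n+1$ with positive probability.

Proof of (ii). The runs that begin before time $n$, cut off at $n$, have total
length $n$. Hence $\sum_{i=0}^{n-1}u_i\,\Eb_\infty[N\wedge(n-i)]=n$. Summing
\eqref{conv} and applying the first bound in \eqref{bounds} to each of the stopping
times $N\wedge(n-i)$, we obtain
\[
\sum_{\nu=1}^nd_\nu(N)
=\sum_{i=0}^{n-1}u_i\sum_{k=1}^{n-i}\Eb_k(N-k)^+
\ge\sum_{i=0}^{n-1}u_i\,I\bigl(N\wedge(n-i)\bigr)
\ge b_mn-C_m\sum_{i=0}^{n-1}u_i .
\]
By \eqref{renewal}, the lower limit in (ii) is at least $b_m-C_m/\Eb_\infty N$. Now
use \eqref{ratio}, which is valid for $\Eb_\infty N=\infty$ as well, and let
$m\to\infty$. The last assertion follows because a sequence that has a limit shares
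it with its averages.
\end{proof}

\begin{remark}
The exception in (i) cannot be removed, although Theorem~2(i) of the preprint
version of \citet{PT09} is stated without it. Let the observations be Bernoulli,
with success probability $0.5$ before the change and $0.55$ after it, and take
$A=1.5$. Then $\Lambda_n\in\{0.9,1.1\}$, so $R_1\le1.1$ and $R_2\ge1.71$. Thus
$T=2$ always, and $d_\nu(T)$ alternates between $1$ and $0$. Averaging over $\nu$,
as in Theorem~\ref{Th2}, handles this case and periodic competitors alike.
\end{remark}

\end{document}
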